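\documentclass[11pt,a4paper]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\numP}{\#\mathsf{P}}
\newcommand{\FP}{\mathsf{FP}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\prob}[3]{\begin{description}\itemsep0pt
\item[Name:] #1 \item[Instance:] #2 \item[Output:] #3\end{description}}

\title{The complexity of the sign problem in symmetric spin systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

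\begin{abstract}
We study the approximation of partition functions of spin systems with real or complex interactions and no external field, meaning that the symmetries of the system act transitively on the spins. Approximation is known to be $\numP$-hard for the Ising and Potts models at almost all non-real parameters, and for a few other families with one or two parameters.

We show that this is a general phenomenon, for any number of spins. For every interaction matrix with a primitive symmetry group, either the normalised partition function is non-negative on all graphs, or it is a quadratic Gauss sum, or approximating its norm and approximating its argument are both $\numP$-hard. Hence the argument can be approximated in polynomial time or is $\numP$-hard to approximate. We obtain the same dichotomy for every transitive symmetry group, under a mild condition on the moduli of the entries, and for interactions of any arity in the presence of a ferromagnetic gadget. In these systems, a single graph with a negative or non-real normalised partition function forces $\numP$-hardness, Gauss sums aside.
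\end{abstract}

\section{Introduction}

A spin system is given by a set $D$ of $q\ge2$ spins and a symmetric matrix $M\in\CC^{D\times D}$. Its partition function on a multigraph $G=(V,E)$, with loops allowed, is
\[
Z_M(G)=\sum_{\sigma\colon V\to D}\ \prod_{uv\in E}M(\sigma(u),\sigma(v)).
\]
The Potts model has $y$ on the diagonal and $1$ elsewhere. Other examples are the clock and Ashkin--Teller models and homomorphisms to a fixed graph. Negative and complex entries arise in the study of phase transitions and of quantum computation. They allow cancellation in the sum, which is known as the sign problem.

The complexity of computing $Z_M$ exactly is known for every $M$. The classification was extended from $0/1$ matrices~\cite{DG} to non-negative~\cite{BG}, real~\cite{GGJT} and complex matrices~\cite{CCL}.

For approximation in the presence of cancellation, much less is known. Goldberg and Jerrum~\cite{GJ} and Kuperberg~\cite{Kup} discovered that approximating the Tutte polynomial can be $\numP$-hard. Goldberg and Guo~\cite{GG} studied the complex Ising model, and Galanis, Goldberg and Herrera-Poyatos~\cite{GGH} classified the Ising and Potts models at all non-real $y$. Later work treats the chromatic and reliability polynomials~\cite{BHR,BPR}, the Ising model on graphs of bounded degree~\cite{BGPR,GGH2}, and real $2\times2$ matrices~\cite{FGL}. These results concern specific families, in which a gadget is described by very few parameters. They leave open whether $\numP$-hardness is a feature of those families or a general consequence of cancellation.

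External fields can make cancellation harmless. For instance, on graphs of bounded degree the ferromagnetic Ising model has an approximation scheme at complex fields off the unit circle~\cite{LSS}. In this paper we show that, without a field, cancellation essentially always leads to $\numP$-hardness.

\subsection{Our main results}

All weights are algebraic numbers. For $K>1$ and $\rho>0$ we consider the following problems from~\cite{GG,GGH}. In both, any output is allowed when $Z_M(G)=0$.

\prob{\textsc{Factor-$K$-Norm}$(M)$.}{A multigraph $G$.}{A rational $\hat N$ with $\hat N/K\le|Z_M(G)|\le K\hat N$.}
\prob{\textsc{Distance-$\rho$-Arg}$(M)$.}{A multigraph $G$.}{A rational number within $\rho$ of an argument of $Z_M(G)$.}

We call $M$ \emph{hard} if \textsc{Factor-$K$-Norm}$(M)$, for every $K>1$, and \textsc{Distance-$\pi/3$-Arg}$(M)$ are $\numP$-hard under polynomial-time Turing reductions. For real $M$, the second problem is that of finding the sign. We call $M$ \emph{sign-free} if there is an algebraic $\omega$ with $|\omega|=1$ such that
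\[
\omega^{-|E|}Z_M(G)\ge0\qquad\text{for every multigraph }G=(V,E).
\]
The argument is then trivial to compute. Sign-free matrices can have negative entries, as in the Potts model with $y<1-q$.

The symmetry group of $M$ consists of the permutations $g$ of $D$ with $M(ga,gb)=M(a,b)$ for all $a,b$. We call $M$ \emph{transitive} if this group is transitive. A \emph{block} is a class of an invariant equivalence relation on $D$. A transitive $M$ is \emph{primitive} if its only blocks are $D$ and the singletons. Potts models, clock models of prime order, and matrices whose entries are a function of the distance in a primitive distance-transitive graph are all primitive.

We call $M$ \emph{Gaussian} if $D$ can be made into an abelian group so that $M(a,b)=c\,\phi(a)\phi(b)\chi(a,b)$. Here $c\ne0$, $\chi$ is a non-degenerate symmetric bicharacter, and $\phi$ is quadratic, meaning that $\phi(a+b)/(\phi(a)\phi(b))$ is a bicharacter. Our first result covers all primitive matrices.

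\begin{theorem}\label{thm:primitive}
Let $M$ be a primitive symmetric matrix. Then $M$ is sign-free, or $M$ is Gaussian and $Z_M$ is computable in polynomial time, or $M$ is hard. In particular, \textsc{Distance-$\pi/3$-Arg}$(M)$ is either in $\FP$ or $\numP$-hard.
\end{theorem}

The second result allows any transitive group.

\begin{theorem}\label{thm:transitive}
Let $M$ be a transitive symmetric matrix with non-zero diagonal. Suppose that there is no block $B$ with $|B|\ge2$ such that $|M(a,b)|$ is constant on $B\times B$. Then $M$ is sign-free or hard.
\end{theorem}

The hypothesis on blocks holds whenever no off-diagonal entry has the same modulus as the diagonal.

Both theorems come from a result about interactions of any arity. A \emph{language} $\cF$ is a set of functions $f\colon D^{r}\to\CC$ of positive arities. A \emph{network} $\cN$ over $\cF$ is a finite set of variables together with constraints, each of which applies a function of $\cF$ to a tuple of variables. Its value $Z(\cN)$ is the sum, over all assignments, of the product of the constraints. A \emph{gadget} is a network with two terminal variables, which may coincide. The $(a,b)$ entry of its \emph{matrix} is the sum over the assignments that give the terminals the values $a$ and $b$.

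For finite $\cF$, hardness is defined as above. We call $\cF$ sign-free if there are algebraic $\omega_f$ of modulus one with $Z(\cN)\prod_f\omega_f^{-m_f}\ge0$ for every $\cN$, where $m_f$ is the number of constraints using $f$.

\begin{theorem}\label{thm:general}
Let $\cF$ be a finite language that is invariant under a transitive group. Suppose that some gadget has a symmetric matrix with connected support whose diagonal entries are larger in modulus than all its other entries. Then $\cF$ is sign-free or hard.
\end{theorem}

\subsection{Consequences for particular models}

To apply these theorems it is enough to exhibit one graph with the wrong sign. Graphs on two vertices already give the following.

\begin{corollary}\label{cor:explicit}
Let $M$ be transitive and symmetric, with diagonal entries $1$ and no other entry of modulus $1$. If $\sum_bM(a,b)^j$ is negative or non-real for some $j\ge1$, then $M$ is hard. In particular, $M$ is hard unless the multiset of entries in a row is closed under complex conjugation.
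\end{corollary}

Section~\ref{sec:further} gives examples, recovers the general-graph versions of the Ising and Potts theorems of~\cite{GGH}, and lists what remains open.

\section{Proof outline}

\subsection{Gadget flows}

For the Potts model, a gadget matrix is determined up to a scalar by one number, and the proofs in~\cite{GJ,GG,GGH} steer this number to prescribed values. For general $M$, gadget matrices have many parameters, and we do not know which of them can be controlled. We therefore work with the closure $\cS$ of the set of scalar multiples of gadget matrices, and study it near the identity.

A ferromagnetic gadget yields a $0/1$ matrix $Q$ with $e^{tQ}\in\cS$ for all $t\ge0$. For $A\in\cS$ we follow the common diagonal entry of $Ae^{tQ}$ as $t$ grows. Proposition~\ref{prop:crossing} shows that either this entry always stays on a ray, or the diagonal has a zero in $\cS$ that we can approach in a controlled way.

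The main difficulty is that this zero can be degenerate. For $M=A\otimes A\otimes\overline A$ with $A$ a Potts matrix, the diagonal has the form $h^2\overline h$. We choose a zero of least possible order. Such a zero cannot split under a perturbation inside $\cS$, and this forces the local form $h^k\overline h{}^{k'}$ for a smooth coordinate $h$. Only this coordinate then needs to be steered, and Lemma~\ref{lem:shift} does so with exponential accuracy. It plays the role of the polynomial-time approximate shifts of~\cite{GGH}.

\subsection{The reductions}

Near such a zero, either oracle lets us count minimum $(s,t)$-cuts. The idea of locating a zero whose position encodes this count is due to Goldberg and Jerrum~\cite{GJ}, and its version for the norm to Goldberg and Guo~\cite{GG}.

If there is no such zero, we pass to the quotient by the components of $Q$ and repeat. In the end we find that tying two variables together never changes the argument of a network, provided that neither value is zero. A Zariski density argument avoids the zero values and shows that the language is sign-free.

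Finally, a primitive matrix that is not sign-free and has no ferromagnetic gadget is a complex Hadamard matrix. We show that it is Gaussian, using moment gadgets of the kind introduced in~\cite{GGJT,CCL}.

\section{Preliminaries}

\subsection{Gadgets and their limits}

Fix a transitive group $\Gamma$ on $D$ and a $\Gamma$-invariant language $\cF$, possibly infinite. Gadget matrices are $\Gamma$-invariant. An invariant matrix $A$ has a constant diagonal $d(A)=\operatorname{tr}(A)/q$, and all its row and column sums have a common value $s(A)$.

We write $\circ$ for the entrywise product, $J$ for the all-ones matrix, and $\|A\|$ for the largest modulus of an entry. Binary relations are identified with their $0/1$ matrices. We have
\[
d(AB)=d(BA),\quad d(A\circ B)=d(A)d(B),\quad s(AB)=s(A)s(B),\quad d(AJ)=s(A).
\]

Let $\cS=\cS(\cF)$ be the closure of the set of complex multiples of gadget matrices. By substitution and continuity, a gadget that also uses members of $\cS$ as binary constraints has its matrix in $\cS$. In particular, $\cS$ contains $I$ and $J$ and is closed under products, entrywise products and transposition.

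A matrix is \emph{explicit} if it is given as a non-zero algebraic multiple of the matrix of a given gadget, together with its entries. Our algorithms build explicit matrices from finitely many fixed ones, using products, entrywise products and scaling. All the numbers involved lie in a fixed number field, and their bit size is polynomial in the size of the construction.

A \emph{soft equality} is a symmetric $K\in\cS$ with $d(K)=1$ and $0<\|K-I\|<1$. It is \emph{connected} if its support is a connected graph on $D$. The hypothesis of Theorem~\ref{thm:general} provides a connected soft equality.

\subsection{Entrywise powers}

An exponent $m\ge1$ is \emph{$\eta$-aligned} for $A$ if every non-zero entry of $A^{\circ m}$ has an argument in $[-\eta,\eta]$. We use two standard facts about rotations of a torus. First, by the pigeonhole principle, there is an $\eta$-aligned exponent below a bound that depends only on $\eta$ and $q$. Second, for fixed $A$ and $\eta$, the $\eta$-aligned exponents form an infinite set with bounded gaps.

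The \emph{peak} of a non-zero matrix $A$ is the relation on which $|A(a,b)|=\|A\|$. It is a limit of aligned powers of $A/\|A\|$. So $\cS$ contains the peak of each of its non-zero members.

\begin{lemma}\label{lem:rows}
Let $P$ be a non-empty invariant relation contained in an invariant equivalence relation $E$. The peak of $PP^\T$ is the equivalence relation $E'$ of having equal rows in $P$. We have $E'\subseteq E$, with equality only if $P=E$.
\end{lemma}
\begin{proof}
All rows and columns of $P$ have the same positive number of ones. This gives the description of the peak and the inclusion. If all the rows indexed by a class of $E$ are equal, then they are all ones on that class, because no column is empty.
\end{proof}

\section{Zeros of gadget flows}\label{sec:flows}

Throughout this section we assume that $\cF$ has a soft equality.

\subsection{The cone of leading directions}

The \emph{leading relation} of a soft equality $K$ is the peak of $K-I$. Choose a leading relation $Q$ that is minimal under inclusion. It is symmetric and has zero diagonal.

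We may take it to come from an explicit $K$. Indeed, let $K_0$ have leading relation $Q$, and let $B$ be an explicit matrix close to $K_0$. After scaling, $B\circ B^\T$ is a soft equality whose leading relation is contained in $Q$, and hence equal to $Q$.

Fix this $K$, and put $\delta=\|K-I\|$ and $V=(K\circ Q)/\delta$. Fix $\theta\in[\delta,1)$ such that the off-diagonal entries of $K$ outside $Q$ have modulus at most $\theta\delta$. For every $F$ with $d(F)=1$, as $m\to\infty$,
\begin{equation}\label{eq:small}
F\circ K^{\circ m}=I+\delta^m\bigl(F\circ V^{\circ m}+O(\theta^m)\bigr).
\end{equation}
Let $\cC$ be the set of symmetric matrices $X$, supported on $Q$, such that $e^{tX}\in\cS$ for all $t\ge0$.

\begin{lemma}\label{lem:cone}
The set $\cC$ is a convex cone closed under $\circ$. It contains $(F+F^\T)\circ Q$ for every $F\in\cS$ with $d(F)=1$; in particular, it contains $Q$ and $V$. Moreover, one of the following holds.
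\begin{enumerate}
\item $\cC\subseteq\RR Q$.
\item $Q$ is a disjoint union of symmetric invariant relations $Q_+$ and $Q_-$, one of which may be empty, and $\cC=\{zQ_++\overline zQ_-:z\in\CC\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose that $\cS$ contains matrices $I+\varepsilon_j(X+o(1))$ with $\varepsilon_j\downarrow0$. Their $\lfloor t/\varepsilon_j\rfloor$-th powers converge to $e^{tX}$, so $e^{tX}\in\cS$ for all $t\ge0$. We apply this observation three times.

If $e^{tX},e^{tY}\in\cS$ for $t\ge0$, then $e^{tX}e^{tY}=I+t(X+Y+o(1))$ shows that the same is true for $X+Y$. Next, \eqref{eq:small} along increasingly well aligned exponents shows that it is true for $F\circ Q$, and likewise for $F^\T\circ Q$. Finally, for $X,Y\in\cC$, the matrix $e^{tX}\circ e^{tY}$ divided by its diagonal is $I+t^2(X\circ Y+o(1))$. This proves the first two assertions; for $Q$ and $V$ take $F=J$ and $F=K$.

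Let $F\in\cS$ be symmetric with $d(F)=1$ and $F\circ Q\ne0$. For large $m$, the matrix $F\circ K^{\circ m}$ is a soft equality whose leading relation is the peak of $F\circ Q$. By minimality, $|F|$ is constant on $Q$. Taking $F=e^{tX}/d(e^{tX})$ and letting $t\downarrow0$, we see that every $X\in\cC$ has constant modulus on $Q$.

Since $Q+X\in\cC$ as well, both $\operatorname{Re}X$ and $|\operatorname{Im}X|$ are constant on $Q$. If every member of $\cC$ is real, the first alternative follows.

Otherwise fix a non-real $X\in\cC$, and split $Q$ into $Q_+$ and $Q_-$ according to the sign of $\operatorname{Im}X$. For $Y\in\cC$, the moduli of $\operatorname{Im}X$, $\operatorname{Im}Y$ and $\operatorname{Im}(X+Y)$ are constant on $Q$. Hence so is the entrywise product of $\operatorname{Im}X$ and $\operatorname{Im}Y$, and $Y$ has the form $zQ_++\overline zQ_-$. The numbers $z$ that occur form a convex cone which is closed under multiplication and contains a non-real number. The powers of a non-real number positively span $\CC$, so every $z$ occurs.
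\end{proof}

In the first alternative we set $Q_+=Q$ and $Q_-=0$. Write $X_z=zQ_++\overline zQ_-$ and $n_\pm=s(Q_\pm)$. Exchanging $Q_+$ and $Q_-$ if necessary, we assume that $n_+\ge n_-$.

If $A\in\cS$ and $d(A)\ne0$, then $(A+A^\T)\circ Q/(2d(A))=X_\zeta\in\cC$ for some $\zeta$. As $Q_\pm$ are symmetric,
\begin{equation}\label{eq:conj}
d(AQ_+)=n_+\zeta\,d(A),\qquad d(AQ_-)=n_-\overline\zeta\,d(A).
\end{equation}

\subsection{Crossings}

We write $Dh_A[Y]$ for the derivative of a function $h$ at $A$ in the direction $Y$.

\begin{definition}\label{def:crossing}
A \emph{crossing} consists of the following data:
\begin{itemize}
\item a field $\KK\in\{\RR,\CC\}$ and integers $k>k'\ge0$, with $k$ odd and $k'=0$ if $\KK=\RR$;
\item an $\RR$-linear map $z\mapsto Y_z$ from $\KK$ to $\cC$, with $Y_1=Q$;
\item a matrix $A_0\in\cS$ and a constant $c\ne0$;
\item a ratio $h$ of two linear forms with integer coefficients, whose denominator is non-zero at $A_0$.
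\end{itemize}
They must satisfy:
\begin{enumerate}
\item[(a)] $h(A_0)=0$, and $h(A)\in\KK$ for all $A\in\cS$ near $A_0$;
\item[(b)] $Dh_{A_0}[A_0Y_z]=z$ for all $z\in\KK$;
\item[(c)] $d(A)=(c+o(1))\,h(A)^k\,\overline{h(A)}{}^{k'}$ as $A\to A_0$ in $\cS$.
\end{enumerate}
\end{definition}

\begin{proposition}\label{prop:crossing}
Either there is a crossing or, for every $A\in\cS$, the numbers $d(Ae^{tQ})$ with $t\ge0$ lie on a closed ray from the origin.
\end{proposition}
\begin{proof}
Suppose that the second alternative fails. We will choose $\KK$, commuting matrices $P,P'$ with $Y_z=zP+\overline zP'$, and a matrix $A_0$. We will then study the entire function
\[
G_A(z,w)=d(Ae^{zP+wP'}).
\]
Our aim is to show that $G_A$ is a product $\varphi_A(z)\psi_A(w)$, and that for $A\in\cS$ near $A_0$ and $(z,w)$ in a fixed small bidisc,
\begin{equation}\label{eq:local}
G_A(z,w)=(z-z_A)^k(w-\overline{z_A})^{k'}u_A(z,w),
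\end{equation}
where $z_A\in\KK$, $z_{A_0}=0$, and $u_A$ is holomorphic and has no zeros.

\medskip\noindent\textbf{Case I:} $\cC\subseteq\RR Q$ or $n_+=n_-$. Take $\KK=\RR$, $P=Q$, $P'=0$, $k'=0$ and $\varphi_A(z)=d(Ae^{zQ})$.

By~\eqref{eq:conj}, $d(AQ)/d(A)$ is real whenever $A\in\cS$ and $d(A)\ne0$. So $\varphi_A'/\varphi_A$ is real on $t\ge0$ wherever it is defined. By analytic continuation, $\varphi_A$ is a constant multiple of an entire function that is real on $\RR$.

By assumption, one of these real functions changes sign at some $t_0>0$. Just before $t_0$ its logarithmic derivative is negative. If $\cC\subseteq\RR Q$, then~\eqref{eq:conj} gives $-Q\in\cC$; otherwise $-Q\in\cC$ by Lemma~\ref{lem:cone}. Thus $e^{tQ}\in\cS$ for all real $t$.

Among the $A\in\cS$ for which $\varphi_A$ has a zero of finite odd order at $0$, choose $A_0$ with the least order $k$. For $A\in\cS$ near $A_0$, Rouch\'e's theorem gives exactly $k$ zeros of $\varphi_A$ in a small disc around $0$. The non-real ones come in conjugate pairs, so there is a real zero $z_A$ of odd order. Since $Ae^{z_AQ}\in\cS$, this order is at least $k$. Hence $z_A$ is the only zero in the disc, which proves~\eqref{eq:local}.

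\medskip\noindent\textbf{Case II:} $\cC=\{X_z:z\in\CC\}$ and $n_+>n_-$. Take $\KK=\CC$, $P=Q_+$ and $P'=Q_-$.

For $A\in\cS$ with $d(A)\ne0$, equation~\eqref{eq:conj} gives
\begin{equation}\label{eq:cr}
n_-\,\frac{d(AQ_+)}{d(A)}=n_+\,\overline{\left(\frac{d(AQ_-)}{d(A)}\right)}.
\end{equation}
Put
\[
\alpha=\frac{d(AQ_-Q_+)}{d(A)}-\frac{d(AQ_+)d(AQ_-)}{d(A)^2},\qquad
\beta=\frac{d(AQ_+Q_-)}{d(A)}-\frac{d(AQ_+)d(AQ_-)}{d(A)^2}.
\]
Apply~\eqref{eq:cr} to $Ae^{X_z}$ and compare the coefficients of $\overline z$ at $z=0$. This gives $n_-\alpha=n_+\overline\beta$. Doing the same with $e^{X_z}A$, and using $d(AB)=d(BA)$, gives $n_-\beta=n_+\overline\alpha$. Since $n_+\ne n_-$, it follows that $\alpha=\beta=0$.

In particular, $d(AY)=0$ for the commutator $Y=[Q_+,Q_-]$ and every $A\in\cS$ near $I$. Take $A=e^{sX_1}e^{tX_i}$, and also the product in the opposite order, and differentiate in $s$ and $t$ at $0$. We get $d([X_1,X_i]Y)=0$. Now $[X_1,X_i]=-2iY$, and $Y$ is real and antisymmetric, so $Y=0$. Thus $Q_+$ and $Q_-$ commute, and $G_A(z,\overline z)=d(Ae^{X_z})$.

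Suppose that $A\in\cS$ and $G_A\not\equiv0$. A non-zero entire function cannot vanish on an open subset of the real plane $w=\overline z$. The identity $\alpha=0$, applied to the matrices $Ae^{X_z}$, therefore shows that
\[
G_A\,\partial_z\partial_wG_A=\partial_zG_A\,\partial_wG_A
\]
on all of $\CC^2$. Hence $G_A=\varphi_A(z)\psi_A(w)$ with $\varphi_A,\psi_A$ entire. Equation~\eqref{eq:cr} becomes
\[
n_-\,\varphi_A'(z)/\varphi_A(z)=n_+\,\overline{\psi_A'(\overline z)/\psi_A(\overline z)}.
\]
Comparing residues, the order of $\psi_A$ at $\overline z$ is $n_-/n_+$ times the order of $\varphi_A$ at $z$.

The matrix $Q_+$ is symmetric, non-zero and traceless, so it has at least two distinct eigenvalues. Thus $d(e^{zQ_+})$ is an entire function of order one that is not of the form $e^{az+b}$. By Hadamard's factorisation theorem, $\varphi_I$ has a zero.

Multiplying $A$ by $e^{X_z}$ translates $\varphi_A$ by $z$. So we can choose $A_0\in\cS$, with $G_{A_0}\not\equiv0$, for which $\varphi_{A_0}$ has a zero at $0$ of least positive order $k$. Put $k'=kn_-/n_+<k$. For $A\in\cS$ near $A_0$, the function $\varphi_A$ has exactly $k$ zeros in a small disc, and by minimality each has order at least $k$. They therefore coincide at one point $z_A$. The relation between the orders of $\varphi_A$ and $\psi_A$ now gives~\eqref{eq:local}.

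\medskip\noindent\textbf{Both cases.} As $A\to A_0$ in $\cS$, we have $z_A\to0$, and $u_A\to u_{A_0}$ uniformly by the maximum principle. Put $c=u_{A_0}(0,0)$ and
\[
h(A)=\frac{\operatorname{tr}(AP^{k-1}P'^{\,k'})}{\operatorname{tr}(AP^{k}P'^{\,k'})}.
\]
The denominator is non-zero at $A_0$. For $A\in\cS$ near $A_0$,
\[
h(A)=\frac{\varphi_A^{(k-1)}(0)}{\varphi_A^{(k)}(0)}=-z_A\bigl(1+O(|z_A|)\bigr),
\]
and in Case~I this number is real. This gives (a), and (c) follows from~\eqref{eq:local} at $(0,0)$. Finally, $h(A_0e^{Y_z})=z+O(|z|^2)$, which gives (b).
\end{proof}

\subsection{Polynomial-time approximate shifts near a crossing}

\begin{lemma}\label{lem:shift}
Fix a crossing. There are a neighbourhood $\mathcal U$ of $A_0$, constants $C,r_0>0$, and a polynomial-time algorithm with the following property. Its input is an explicit $A\in\mathcal U$, a number $\xi\in\KK$ from a fixed number field with $|\xi|\le r_0$, and an integer $p$ in unary. Its output is an explicit $A'$ with
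\[
|h(A')-\xi|\le2^{-p}\qquad\text{and}\qquad\|A'-A\|\le C|h(A)-\xi|.
\]
Besides $A$, it uses only finitely many fixed gadgets.
\end{lemma}
\begin{proof}
Fix a small $\eta>0$ and a finite $(1/10)$-net of the unit sphere of $\KK$. For each $z$ in the net, choose a small $\varepsilon>0$ and an explicit $F_z$ with $d(F_z)=1$ close to $e^{\varepsilon Y_z}/d(e^{\varepsilon Y_z})$, so that
\[
\|F_z\circ Q-\varepsilon Y_z\|\le\eta\varepsilon/2.
\]
Consider $F_z\circ K^{\circ m}$ for sufficiently well aligned exponents $m$. These exponents have bounded gaps. So by~\eqref{eq:small} there is a constant $C_0$ such that, for every small $r>0$, we can find an explicit $B$ of size $O(\log(1/r))$ with
\[
\|B-I-r'Y_z\|\le\eta r'\qquad\text{for some }r'\in[r/C_0,r].
\]
By (b) and continuity, we have $|h(AB)-h(A)-r'z|\le r'/5$ whenever $A$ is near $A_0$ and $\eta$ and $r$ are small.

Let $e=\xi-h(A)$, which lies in $\KK$ by (a). While $|e|>2^{-p}$, choose $z$ in the net within $1/10$ of $e/|e|$, take $r=|e|$, and replace $A$ by $AB$. This decreases $|e|$ by at least $r'/2\ge|e|/(2C_0)$, and it moves $A$ by $O(|e|)$.

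The process stops after $O(p)$ steps. The total displacement is at most a constant times the initial value of $|e|$. In particular, if $\mathcal U$ and $r_0$ are small, then $A$ never leaves the region in which these estimates hold.
\end{proof}

\section{Hardness results}

\subsection{Counting minimum cuts at a crossing}

Given a connected graph $H$ and two distinct vertices $s,t$, it is $\numP$-hard to compute the number $N$ of minimum cardinality $(s,t)$-cuts~\cite{PB}. If $H$ has $n$ vertices, then $N\le2^n$.

\begin{lemma}\label{lem:query}
Fix a crossing and $\gamma\in(0,1)$. There is a polynomial-time algorithm that takes $(H,s,t)$ and $\sigma\in\KK\cap\mathbb Q(i)$ with $|\sigma|\le2^{n+3}$, and outputs a network $\cN$ and an algebraic number $\kappa\ne0$. Whenever $|N-\sigma|\ge\gamma$, they satisfy
\[
Z(\cN)=\kappa c\,(1+\vartheta)\,(N-\sigma)^k\,\overline{(N-\sigma)}{}^{k'}\qquad\text{with }|\vartheta|\le1/20.
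\]
The network uses a fixed finite subset of $\cF$ that does not depend on $\gamma$.
\end{lemma}
\begin{proof}
Let $\ell$ be the size of a minimum cut, and let $m_0$ be a large constant times $n$. Choose a multiple $m=O(m_0)$ of $m_0$ such that $U=V^{\circ m\ell}$ is within a small fixed distance of $Q$. This is possible by the pigeonhole principle applied to $V^{\circ m_0\ell}$. Note that $U\in\cC$. Put
\[
\tau=\delta^{m\ell},\qquad\varepsilon=(4q)^n\theta^m.
\]
By the choice of $m_0$, we can make $\varepsilon/\gamma$ smaller than any fixed constant.

Let $W$ be the matrix of the gadget $(H,s,t)$ with $K^{\circ m}$ on every edge. Then $d(W)=1+O(q^n\delta^m)$.

Consider an assignment that gives $s$ and $t$ different spins $a$ and $b$. It has at least $\ell$ bichromatic edges. If it has exactly $\ell$, then they are the edges leaving the monochromatic component of $s$, and they form a minimum cut. Both sides of a minimum cut are connected, so one side has spin $a$ and the other has spin $b$. Therefore $W(a,b)=NK(a,b)^{m\ell}+O(q^n\delta^{m(\ell+1)})$, and
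\begin{equation}\label{eq:W}
W/d(W)=I+N\tau U+O(\tau\varepsilon).
\end{equation}

Start from a fixed explicit matrix that is sufficiently close to $A_0$. Use Lemma~\ref{lem:shift} to find an explicit $A_1$ with $|h(A_1)|\le\tau$, and compute $\lambda=Dh_{A_1}[A_1U]$. By (b) and continuity, $|\lambda-1|\le1/2$. Also $\lambda\in\KK$, because $h(A_1e^{tU})\in\KK$ for small $t\ge0$.

Apply Lemma~\ref{lem:shift} again to find an explicit $A$ with
\[
|h(A)+\sigma\tau\lambda|\le\tau\varepsilon\qquad\text{and}\qquad\|A-A_1\|=O(2^n\tau).
\]
The matrix $A'=AW/d(W)$ lies in $\cS$ and is close to $A_0$. Since $4^n\tau\le\varepsilon$, Taylor's theorem and~\eqref{eq:W} give
\[
h(A')=h(A)+N\tau\lambda+O(\tau\varepsilon)=\tau\lambda\bigl(N-\sigma+O(\varepsilon)\bigr).
\]
Let $\cN$ be the network obtained by joining the gadgets for $A$ and $W$ in a cycle. Its value is a known non-zero multiple of $d(AW)=d(W)d(A')$. The lemma follows from (c), with $\kappa$ equal to this multiple times $(\tau\lambda)^k\overline{(\tau\lambda)}{}^{k'}$.
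\end{proof}

\begin{proposition}\label{prop:hard}
If $\cF$ has a crossing, then there is a finite $\cF_0\subseteq\cF$ for which \textsc{Factor-$K'$-Norm}$(\cF_0)$, for every $K'>1$, and \textsc{Distance-$3\pi/8$-Arg}$(\cF_0)$ are $\numP$-hard.
\end{proposition}
\begin{proof}
We maintain an interval $[L_0,L_0+L]\subseteq[0,2^n]$ that contains $N$, and we shrink it until $L<1$. Every query comes from Lemma~\ref{lem:query} and has $|N-\sigma|\ge\gamma$, so its value is non-zero.

\emph{The norm.} A query determines $|N-\sigma|$ up to a constant factor that depends on $K'$ and $c$ but not on $\gamma$. Query $O(1/\gamma)$ real points, each at distance at least $\gamma$ from $\ZZ$, such that every point of the interval is within $3\gamma L$ of one of them. If $\gamma$ is a small enough constant, the point with the smallest estimate is within $L/4$ of $N$. This halves the interval.

\emph{The argument.} A fixed approximation to the argument of $c$ is built into the algorithm. A query then determines the argument of $(N-\sigma)^k\overline{(N-\sigma)}{}^{k'}$ to within $0.4\pi$.

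If $\KK=\RR$, then $k$ is odd and $k'=0$, so we learn the sign of $N-\sigma$. Binary search over half-integers finds $N$.

If $\KK=\CC$, put $j=k-k'\ge1$ and take $\sigma=x-i\gamma L$ with $x$ real. Let $\beta(x)\in(0,\pi)$ be the argument of $N-\sigma$. A query gives $j\beta(x)$ modulo $2\pi$, to within $0.4\pi$. Choose $\gamma$ so that $j\gamma\le0.1$ and $\gamma\cot(0.1\pi/j)\le1/4$.

Move $x$ from $L_0-L$ to the midpoint of the interval, in steps of length at most $\gamma L/(10j)$. Initially $j\beta\le0.1$, and each step changes $j\beta$ by at most $0.1$. So we can resolve the multiple of $2\pi$ at every step, by choosing the value nearest to the previous estimate. At the midpoint $x$ we thus know the real number $j\beta(x)$ to within $0.4\pi$.

Recall that $N-x=\gamma L\cot\beta(x)$. If the estimate is below $\pi/2$, then $\beta(x)<0.9\pi$, and so $N>x-L/4$. Otherwise $\beta(x)>0.1\pi/j$, and so $N<x+L/4$. In both cases the interval shrinks by a factor $3/4$.
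\end{proof}

\subsection{Quotients}

From now on $\cF$ is finite. Let $E\ne J$ be an invariant equivalence relation that belongs to $\cS$. Write $\Pi=\Pi_E=E/s(E)$ for the projection that averages over its classes.

For invariant $A$, the matrix $\Pi A\Pi$ is constant on each pair of classes. Let $A^E$ be the matrix on $D/E$ formed by these constants, and note that $d(A^E)=d(A\Pi)$. Let $\cF^E$ be the language of all $B^E$, where $B$ is a gadget matrix over $\cF$. It is invariant under the transitive action of $\Gamma$ on $D/E$.

A network over $\cF^E$ lifts to a network on $D$ with the constraints $\Pi B\Pi$. Lifting multiplies the value by $s(E)$ for each variable. If a lifted gadget has matrix $W$, then $W^E$ is a positive multiple of the matrix of the original gadget. It follows that
\[
\cS(\cF^E)=\{A^E:A\in\cS\}.
\]

\begin{lemma}\label{lem:quotient}
If $\cF$ has a connected soft equality, then $\cF^E$ has a soft equality. If $\cF^E$ has a crossing, then $\cF$ is hard.
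\end{lemma}
\begin{proof}
Let $K$ be a connected soft equality, and let $m$ be large and $(\pi/8)$-aligned for $K$. The symmetric matrix $(K^{\circ m})^E$ has diagonal close to $1/s(E)$ and small off-diagonal entries. One of these is non-zero, because $K$ is connected and the entries of $K^{\circ m}$ cannot cancel. This proves the first assertion.

For the second, we first approximate $\Pi$ efficiently. Let $B$ be explicit, with $\|B-\Pi\|\le\varepsilon$. Then
\[
s(E)\,B\circ B=\Pi+\Delta+O(\varepsilon^2),
\]
where $\Delta=O(\varepsilon)$ is invariant and supported on $E$. We have $\Pi\Delta=\Delta\Pi=s(\Delta)\Pi$. Hence $(B\circ B)^2$, divided by its row sum, equals $\Pi+O(\varepsilon^2)$. This operation uses four copies of $B$. Starting from a fixed $B$ close to $\Pi$ and iterating $O(\log p)$ times, we obtain an explicit matrix of size polynomial in $p$ that is within $2^{-p}$ of $\Pi$.

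Let $\cF_0\subseteq\cF^E$ be given by Proposition~\ref{prop:hard}. A non-zero value of a network of size $S$ over $\cF_0$ has modulus at least $2^{-O(S)}$. Indeed, after multiplication by an integer of size $2^{O(S)}$, it is an algebraic integer in a fixed number field, and all its conjugates have modulus $2^{O(S)}$.

Lift the network to $D$, and replace each $\Pi$ by the approximation above, with $p$ a large constant times $S$. The result is a network over $\cF$. Up to a known factor, its value equals the original non-zero value with relative error at most $1/100$. So oracles for $\cF$ with factor $K'$ and distance $\pi/3$ give oracles for $\cF_0$ with factor $2K'$ and distance $3\pi/8$.
\end{proof}

\subsection{Languages that are not hard}

In this subsection, $\cF$ has a connected soft equality and is not hard. We show that it is sign-free. The next lemma will let us avoid zero values.

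\begin{lemma}\label{lem:generic}
There is $T\in\cS$ with $s(T)=1$ and $T^r\to J/q$ that has the following property. Consider finitely many polynomials in the entries of a pair of matrices, each of which is non-zero at $(I,J/q)$ or at $(J/q,I)$. Then there are arbitrarily large $r_1,r_2$ such that all of them are non-zero at $(T^{r_1},T^{r_2})$.
\end{lemma}
\begin{proof}
Take a connected soft equality $K$ and a large $(\pi/8)$-aligned exponent $m$. Write $K^{\circ m}=I+W$ and $L=s(W)I-W$. The matrix $L$ annihilates the constant vectors and preserves their orthogonal complement. For a non-zero $x$ in this complement,
\[
x^*Lx=\tfrac12\sum_{a,b}W(a,b)\,|x_a-x_b|^2
\]
is non-zero and has an argument in $[-\pi/8,\pi/8]$.

Let $T=K^{\circ m}/(1+s(W))=I-L/(1+s(W))$. Its eigenvalues on the complement are of the form $1-\mu$, where $\mu$ is small and non-zero and has an argument in $[-\pi/4,\pi/4]$. So $T$ is invertible and $T^r\to J/q$.

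For each $r_0$, the Zariski closure of $\{T^r:r\ge r_0\}$ in the general linear group is the algebraic group $\mathsf H$ generated by $T$. After replacing $T$ by a power, we may assume that $\mathsf H$ is connected, and hence irreducible. A polynomial that vanishes on $\mathsf H\times\mathsf H$ also vanishes at $(I,J/q)$ and at $(J/q,I)$, by continuity. Since $\mathsf H\times\mathsf H$ is irreducible, the product of our polynomials does not vanish identically on it. The lemma follows.
\end{proof}

\begin{lemma}\label{lem:positive}
For every $A\in\cS$ we have $d(A)\,\overline{s(A)}\ge0$.
\end{lemma}
\begin{proof}
Call an invariant equivalence relation $E$ \emph{positive} if $E\in\cS$ and $d(A)\overline{d(A\Pi_E)}\ge0$ for all $A\in\cS$. The identity is positive, and the lemma says that $J$ is positive. So it suffices to enlarge a positive $E\ne J$.

By Lemma~\ref{lem:quotient}, the results of Section~\ref{sec:flows} apply to $\cF^E$, and this language has no crossing. Let $Q$ be its leading relation. As $t\to\infty$, the matrix $e^{t(Q-s(Q)I)}$ tends to the projection that averages over the connected components of $Q$. These components define an invariant equivalence relation $E'\supsetneq E$ on $D$, and $E'\in\cS$. Proposition~\ref{prop:crossing} gives
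\begin{equation}\label{eq:step}
d(A\Pi_E)\,\overline{d(A\Pi_{E'})}\ge0\qquad\text{for all }A\in\cS.
\end{equation}

Let $A\in\cS$ with $d(A)\ne0$. The polynomial $Y\mapsto d((A\circ Y)\Pi_E)$ is non-zero at $Y=I$, and therefore also at $Y=J/q$ or at some power of $T$. Indeed, Lemma~\ref{lem:generic}, applied to this polynomial as a function of the first matrix, shows that $A_r=A\circ T^r$ satisfies $d(A_r\Pi_E)\ne0$ for arbitrarily large $r$. For these $r$, the positivity of $E$ and~\eqref{eq:step} give $d(A_r)\overline{d(A_r\Pi_{E'})}\ge0$. Since $A_r\to A/q$, the relation $E'$ is positive.
\end{proof}

\begin{proposition}\label{prop:free}
A finite invariant language that has a connected soft equality and is not hard is sign-free.
\end{proposition}
\begin{proof}
A \emph{tie} is a binary constraint $Y\in\cS$ with $s(Y)=1$. Adding a tie to a network does not change the argument of its value, provided that the old and new values are non-zero. To see this, let $A$ be the matrix of the network with the two tied variables as terminals, in the appropriate order. The old value is $q\,s(A)=q\,s(AY)$ and the new value is $q\,d(AY)$, so Lemma~\ref{lem:positive} applies.

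Let $\cN_1$ and $\cN_2$ be networks with non-zero values that use each $f\in\cF$ the same number of times. We claim that their values have the same argument. Unused variables contribute positive factors, so we may delete them.

Let $\cN_0$ be the network with the same constraints in which no variable occurs twice. For $j=1,2$, the network $\cN_j$ has the same value as $\cN_0$ with the tie $I$ on a suitable set $\mathcal T_j$ of pairs of variables. Starting from this version of $\cN_1$, perform the following changes, one tie at a time:
\begin{enumerate}
\item add a tie $Y_1$ on each pair in $\mathcal T_1$;
\item remove the ties $I$;
\item add a tie $Y_2$ on each pair in $\mathcal T_2$.
\end{enumerate}
Each network in this sequence has a value that is a polynomial in $(Y_1,Y_2)$. At $(I,J/q)$ this polynomial is a positive multiple of $Z(\cN_1)$.

The corresponding sequence for $\cN_2$, with the indices exchanged, ends at the same network. Its polynomials are non-zero at $(J/q,I)$. By Lemma~\ref{lem:generic}, we can take $Y_1$ and $Y_2$ to be powers of $T$ so that all the values in both sequences are non-zero. The claim follows.

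The vectors $(m_f)_{f\in\cF}$ of networks with non-zero value form a submonoid of $\ZZ^{\cF}$, because values multiply under disjoint union. By the claim, $Z/|Z|$ defines a homomorphism from this monoid to the group of algebraic numbers of modulus one. That group is divisible, so the homomorphism extends to $\ZZ^{\cF}$. Its values on the unit vectors are the required numbers $\omega_f$.
\end{proof}

\subsection{Proofs of our main theorems}

Theorem~\ref{thm:general} follows immediately from Proposition~\ref{prop:free}. For the other two theorems, we take $\cF=\{M\}$ and let $\Gamma$ be the symmetry group of $M$.

\begin{proof}[Proof of Theorem~\ref{thm:transitive}]
The components of the support of $M$ are isomorphic blocks. Restricting $M$ to one of them preserves the hypotheses and changes $Z_M(G)$ by an easily computed positive factor. If the components are singletons, then $M$ is sign-free. So we may assume that the support is connected. By Proposition~\ref{prop:free}, it suffices to find a connected soft equality.

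Let $\cS^\circ$ be the closure of the set of $B\in\cS$ whose support contains the support of $M$. It contains $M$ and $J$, and it is closed under scaling and under $\circ$. Hence it contains the peaks of its non-zero members.

If $P\in\cS^\circ$ is a $0/1$ matrix, then $PP^\T\in\cS^\circ$. To see this, let $B\to P$ through matrices of $\cS$ whose support contains that of $M$. For each $B$, choose a $(\pi/8)$-aligned exponent $m$ below a fixed bound. Then $B^{\circ m}(B^{\circ m})^\T\to PP^\T$. There is no cancellation in this product. If $M(a,b)\ne0$, its $(a,b)$ entry includes the non-zero term $B(a,a)^mB(b,a)^m$.

Now let $E\in\cS^\circ$ be an equivalence relation other than $I$, and let $P$ be the peak of $M\circ E$. By the hypothesis on blocks, $P$ is a non-empty proper subset of $E$. By Lemma~\ref{lem:rows}, the peak of $PP^\T$ is a strictly finer equivalence relation, and it lies in $\cS^\circ$.

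Starting from $J$ and repeating this step, we find that $I\in\cS^\circ$. Take $B\in\cS$ close to $I$ whose support contains that of $M$. After scaling, $B\circ B^\T$ is a connected soft equality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:primitive}]
By primitivity, every soft equality is connected. If there is one, Proposition~\ref{prop:free} shows that $M$ is sign-free or hard. Assume that there is none, and that $M\ne0$.

We claim that every non-zero $B\in\cS$ is either a multiple of a permutation matrix or \emph{flat}, meaning that all its entries have the same modulus. Suppose that $B$ is not flat, and let $P\ne J$ be its peak. By Lemma~\ref{lem:rows} and primitivity, the rows of $P$ are distinct. So for large and well aligned $m$, the symmetric matrix $B^{\circ m}(B^{\circ m})^\T$ has diagonal entries larger in modulus than all its other entries. As there is no soft equality, it is diagonal. There is no cancellation in the product, so the rows of $B$ have disjoint supports. By invariance, $B$ is a multiple of a permutation matrix, which proves the claim.

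If $M$ is a multiple of a permutation matrix, it is sign-free. Otherwise $M$ is flat, and we scale it so that $d(M)=1$. Then $\overline M\in\cS$, since it is a limit of matrices $M^{\circ(m-1)}$ with $m$ aligned. The matrix $M\overline M$ has diagonal $q$, so it is either flat or equal to $qI$.

If $M\overline M$ is flat, the rows of $M$ are proportional, and $M(a,b)=v_av_b$ with $v_a=\pm1$. The row sums are constant, so either $v$ is constant or $\sum_av_a=0$. In both cases $Z_M\ge0$.

It remains to consider $M\overline M=qI$. Put
\[
\Psi(a,b,c,e)=\frac1q\sum_xM(a,x)\overline{M(b,x)}M(c,x)\overline{M(e,x)}.
\]
For fixed $a,b$ this is a unitary matrix in $(c,e)$. The matrix $B(a,b)=\sum_{c,e}|\Psi(a,b,c,e)|^4$ lies in $\cS$ and has positive entries, so it is flat. Its diagonal is $q$. A $q\times q$ unitary matrix for which the fourth powers of the moduli of the entries sum to $q$ has exactly one non-zero entry in each row. So for all $a,b,c$, the vector $M(a,\cdot)\circ\overline{M(b,\cdot)}\circ M(c,\cdot)$ is proportional to a row of $M$.

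Fix a spin $0$, and put $\phi(a)=M(a,0)$ and $\chi(a,b)=M(a,b)/(\phi(a)\phi(b))$. The functions $\chi(a,\cdot)$ are distinct. Taking $b=0$ above shows that they are closed under multiplication. This makes $D$ an abelian group on which $\chi$ is a non-degenerate symmetric bicharacter. Moreover, $|\Psi(a,b,c,e)|^2$ is the indicator of $a-b+c-e=0$.

Now put
\[
\Psi'(a,b,c)=\sum_{x,x'}|\Psi(a,b,x,x')|^2M(x',c)\overline{M(x,a)}.
\]
With $u=a-b$, we have
\[
|\Psi'(a,b,c)|=\Bigl|\sum_x\phi(x+u)\overline{\phi(x)}\,\chi(x,c-a)\Bigr|.
\]
The matrix $B'(a,b)=\sum_c|\Psi'(a,b,c)|^4$ lies in $\cS$ and has positive entries, so it is flat too. Its diagonal is $q^4$. On the other hand, $\sum_c|\Psi'(a,b,c)|^2=q^2$ by Parseval's identity. Hence $x\mapsto\phi(x+u)\overline{\phi(x)}$ has exactly one non-zero Fourier coefficient, for every $u$. Therefore $\phi(x+u)/(\phi(x)\phi(u))$ is a character in $x$, and by symmetry also in $u$. Thus $M$ is Gaussian.

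Let $L$ be twice the exponent of $D$, and write $D$ as a quotient of $\ZZ_L^r$. Expanding $\phi$ and $\chi$ in the generators shows that each is of the form $\exp(2\pi iP/L)$, where $P$ is an integer polynomial of degree at most two. So $Z_M(G)$ is an easily computed multiple of a sum $\sum_{x\in\ZZ_L^{r|V|}}\exp(2\pi iP_G(x)/L)$, where $P_G$ also has degree at most two. Cai, Chen, Lipton and Lu~\cite{CCLL} showed that such sums can be evaluated in polynomial time, for every modulus $L$.
\end{proof}

\section{Further consequences of our results}\label{sec:further}

\subsection{Explicit hardness criteria}

\begin{proof}[Proof of Corollary~\ref{cor:explicit}]
Theorem~\ref{thm:transitive} applies. Suppose that $M$ is sign-free. A single vertex with a loop has partition function $q$, so $\omega=1$. Two vertices joined by $j$ parallel edges have partition function $q\sum_bM(a,b)^j$, which must therefore be non-negative. If all these power sums are real, Newton's identities show that the entries of a row are the roots of a real polynomial.
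\end{proof}

For example, the Ashkin--Teller model has $D=\ZZ_2^2$ and rows $(1,w_1,w_2,w_3)$. Suppose that no $w_j$ has modulus one. Then the model is hard unless all three weights are real, or one is real and the other two are conjugate. The corollary applies in the same way to clock models of any order, and to every symmetric interaction $w(a^{-1}b)$ on a finite group.

More generally, fix a transitive group $\Gamma$. The symmetric invariant matrices with unit diagonal form a space $\CC^r$. By Corollary~\ref{cor:explicit}, the algebraic points that are not hard lie on $r+1$ real hypersurfaces: either some parameter has modulus one, or the row sum is real. So, unless $\FP=\numP$, no spin system without a field has an open set of complex parameters on which its partition function can be approximated in deterministic polynomial time on all graphs.

The Potts matrix is primitive. For $y\ne0$, a loop and a single edge show that it can be sign-free only if $(y+q-1)/y\ge0$. This fails exactly when $y$ is non-real or $y\in(1-q,0)$. A Gaussian matrix is flat and has orthogonal rows, which forces $(q,y)$ to be $(2,\pm i)$, $(3,e^{\pm2\pi i/3})$ or $(4,-1)$. Theorem~\ref{thm:primitive} therefore recovers the general-graph versions of Theorems~1--3 of~\cite{GGH}, with the same exceptions.

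\subsection{What remains open}

Our reductions count minimum cuts and use large degrees, so they say nothing about planar graphs or graphs of bounded degree. Theorems~\ref{thm:primitive} and~\ref{thm:transitive} also leave out the imprimitive matrices that have a zero diagonal or a flat block, except when Theorem~\ref{thm:general} applies. These include tensor products of Gaussian matrices with ferromagnetic ones.

Finally, we classify the argument but not the norm of sign-free systems. That class contains proper colourings, and it contains the ferromagnetic Potts model, whose approximability is tied to the open problem \#BIS (see~\cite{LY}). It also contains $M\otimes\overline M$ for every hard $M$, and the norm of this last system is $\numP$-hard to approximate.

\end{document}
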